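\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbf{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\del}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{theorem}{section}
\numberwithin{lem}{section}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\title[Domains of attraction for the LSW Model]{On the Domains of Attraction of the Self-Similar Solutions of the LSW Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlinear pde, coarsening, extreme value theory}
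\subjclass{35F05, 82C70, 82C26}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for a solution of the Lifschitz-Slyozov-Wagner (LSW) equations to converge to a given self-similar solution. They apply to all initial measures of compact support, and to initial measures of unbounded support under a decay condition which cannot be omitted. The criterion is that the logarithm of the initial cluster volume belong to a domain of attraction of extreme value theory. This proves a conjecture of Niethammer and Pego. It also proves convergence to the classical LSW profile for critical data, and for data with exponential or power law tails.
\end{abstract}

\maketitle

\section{Introduction.}
The subject of this paper is the approach to self-similarity in the Lifschitz-Slyozov-Wagner (LSW) model of coarsening \cite{ls,w}. The unknown is the density $c(x,t)$ of clusters of volume $x>0$ at time $t$. It satisfies
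\be\label{lsw}
\frac{\pa c}{\pa t}=\frac{\pa}{\pa x}\Big(\big(1-(x/L(t))^\al\big)c\Big),\qquad \int_0^\infty x\,c(x,t)\,dx=1 .
\ee
We fix $0<\al<1$; the physical value is $\al=1/3$. The initial data may be any finite measure on $(0,\infty)$ with first moment $1$. A solution is obtained by transporting this measure along the characteristics
\be\label{char}
\frac{dx}{dt}=a(t)x^\al-1,\qquad a=L^{-\al},
\ee
and removing clusters when they reach $0$. Here $a(\cdot)$ is locally bounded and is such that the first moment is conserved; see \cite{np3} for existence and uniqueness. Let $w(x,t)$ be the number of clusters with volume greater than $x$, let $w_0=w(\cdot,0)$, and let $X_t$ be the random variable with $P(X_t>x)=w(x,t)/w(0,t)$. The conservation law gives $L(t)^\al=\langle X_t^\al\rangle$. We write $x^*=\|X_0\|_\infty\le\infty$.

The self-similar solutions are indexed by $0<\beta\le1$. Define an increasing function $\Phi_\beta:[0,\infty)\ra[0,1)$ by
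\be\label{Phi}
\al\beta\,\Phi_\beta'=1-\Phi_\beta^\al-\al\beta(1-\Phi_\beta),\qquad \Phi_\beta(0)=0 .
\ee
The self-similar variable $\X_\beta$ is $\Phi_\beta$ of a standard exponential variable, normalized to have mean $1$. We denote its density at $0$ by $\ga_\beta$. For $\beta<1$ its tail vanishes at the end of the support with exponent $p=\beta/(1-\beta)$. The variable $\X_1$ is the smooth profile predicted in \cite{ls,w}.

We shall use three conditions on the initial data. The first is that
\be\label{H}
\limsup_{x\uparrow x^*}\frac{w_0(\la x)}{w_0(x)}<\frac1\la\qquad\text{for some }\la>1 .
\ee
It always holds if $x^*<\infty$, and otherwise it is a mild strengthening of the finiteness of the first moment. The second is regular variation at the end of the support,
\be\label{W}
x^*<\infty,\qquad \lim_{u\downarrow0}\frac{w_0(x^*-\la u)}{w_0(x^*-u)}=\la^p\quad\text{for all }\la>0 .
\ee
The third is that there is a positive function $f$ with
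\be\label{G}
\lim_{x\uparrow x^*}\frac{w_0(xe^{hf(x)})}{w_0(x)}=e^{-h}\quad\text{for all }h\in\R .
\ee
Conditions (\ref{W}) and (\ref{G}) say that $\log X_0$ is in the Weibull, respectively the Gumbel, domain of attraction for maxima \cite{hf}. Our main result is the following.

\begin{theorem}\label{main}
Assume (\ref{H}) and let $0<\beta\le1$. Then
\be\label{conv}
\frac{X_t}{\langle X_t\rangle}\xrightarrow{D}\X_\beta\quad\text{as }t\ra\infty
\ee
if and only if either $\beta<1$ and (\ref{W}) holds with $p=\beta/(1-\beta)$, or $\beta=1$ and (\ref{G}) holds. In both cases $\langle X_t\rangle/t\ra\ga_\beta$.
\end{theorem}

No smallness or smoothness is required of the data. Conditions (\ref{H}), (\ref{G}) hold for exponential, Gaussian and lognormal tails, for $w_0(x)=\exp[-1/(x^*-x)]$, and whenever $w_0$ is regularly varying at infinity with index less than $-1$.

When the data has a density, its \emph{beta function} \cite{c2} is
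$\beta_{X_0}(x)=c(x,0)w_0(x)^{-2}\int_x^\infty w_0$. In these terms we have:

\begin{theorem}\label{beta}
Suppose $\beta_{X_0}$ is continuous on $[0,x^*)$ and has a limit $\beta_0\in(0,\infty)$ as $x\uparrow x^*\le\infty$. Then (\ref{conv}) holds with $\beta=\min\{\beta_0,1\}$, and $\frac{d}{dt}\langle X_t\rangle\ra\ga_\beta$.
\end{theorem}

It is natural to ask whether Theorem \ref{main} holds without (\ref{H}). It does not.

\begin{theorem}\label{example}
There is a solution of (\ref{lsw}) which satisfies (\ref{conv}) with $\beta=1$, and whose initial data does not satisfy (\ref{G}).
\end{theorem}

We do not know whether (\ref{G}) alone is sufficient for convergence. In particular, the borderline tail $w_0(x)\sim 1/(x\log^2x)$ is not covered.

The closest earlier result is Theorem 1.1 of Conlon and Dabkowski \cite{cd}, which is the subcritical case $\beta_0<1$ of Theorem \ref{beta}. They also obtain a rate of convergence under a H\"older condition; rates are not considered here. For $\al=1/3$ and compact support, Niethammer and Pego \cite{np1} proved that (\ref{W}) is necessary and conjectured that it is sufficient. Niethammer and Vel\'azquez \cite{nv1} proved sufficiency for small $p$, and for data close to the self-similar profile. In \cite{nv2} they obtained a necessary condition and a local stability theorem for $\beta=1$ and compact support. Conlon and Niethammer \cite{cn} proved convergence of time averages of the mean field for compactly supported data with $\beta_0\le1$, and Conlon \cite{c2} proved linear bounds on $\langle X_t\rangle$. Data of unbounded support were studied by Vel\'azquez \cite{v1,v2}, and the explicitly solvable case $\al=1$ by Carr and Penrose \cite{cp}. We know of no earlier global convergence theorem, for $\al<1$, with critical data or data of unbounded support.

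The proof studies the limits of rescalings of the solution, which are constructed in $\S2$. As in \cite{cd}, the mean field is described by a scalar function obeying a delay equation with a maximum principle. That idea is due to \cite{cd}, where the monotonicity is obtained from optimal control. In $\S3$ we get it from a change of variable, and $\S4$ then settles the case $\beta<1$. The case $\beta=1$ has an additional difficulty when the tail is a power law. Large clusters enter the scaling region from above, wait near a degenerate equilibrium, and vanish much later. They therefore carry a record of the mean field at the time of their entry. In $\S5$ we bound this effect using cross ratios. The Schwarzian derivative was applied to the LSW model in \cite{v1,v2}, and the cross ratio inequalities are familiar from one dimensional dynamics \cite{ms}. In $\S6$ we show that the effect dies out, by a contraction argument modelled on Harris' theorem \cite{hm}. The theorems are proved in $\S7$ and $\S8$.

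\section{Coarsening Bounds and Limit Solutions}
From now on $c,C$ are positive constants depending only on $\al$ and the initial data, unless stated otherwise, and $A\asymp B$ means $cB\le A\le CB$. Let $N(t)=w(0,t)$ and $m(t)=\langle X_t\rangle=1/N(t)$, so that $L\le m$. Let $F(t,x)$ be the characteristic with $F(0,x)=x$. The first lemma is essentially contained in \cite[\S3]{np1}.

\begin{lem}\label{die}
Every characteristic starting in $(0,x^*)$ reaches $0$ in finite time.
\end{lem}
\begin{proof}
Suppose $F(\cdot,x_1)$ does not, and let $x_1<x_2<x^*$. Conservation of mass shows that $L(t)$ and $F(t,x_2)$ are at most $1/w_0(x_2)$. By (\ref{char}) the bounded function $F(t,x_2)-F(t,x_1)$ then grows exponentially, which is absurd.
\end{proof}

Let $U_0(z)=\log\inf\{x:w_0(x)\le e^{-z}\}$. By \cite[Theorems 1.1.6, 1.2.1]{hf}, condition (\ref{W}) is equivalent to the existence of a positive function $B$ such that $U=U_0$ satisfies
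\be\label{dH}
\lim_{z\ra\infty}\frac{U(z+h)-U(z)}{B(z)}=p(1-e^{-h/p}),\qquad h\in\R .
\ee
Condition (\ref{G}) is equivalent to the same statement with $p=\infty$, the right side being $h$. By monotonicity the limit is locally uniform. Suppose next that $U$ is any increasing function with $w_0(e^{U(z)})\sim Ce^{-z}$. Then $U(z)$ lies between $U_0(z-\log C\pm\ve)$ for every $\ve>0$ and large $z$, so the same equivalences hold for $U$. For such $U$, condition (\ref{H}) gives $h_0>h_1>0$ with
\be\label{HU}
U(z+h_0)-U(z)\le h_1\qquad\text{for large }z .
\ee
Until the end of $\S6$ we assume (\ref{H}) and one of (\ref{W}), (\ref{G}). We set $\beta=p/(1+p)$ in the first case and $p=\infty$, $\beta=1$ in the second.

\begin{lem}\label{label}
There is a smooth increasing function $q=e^U$, defined for large $z$, with $w_0(q(z))\sim e^{-z}$ and $U''/U'\ra-1/p$. There are constants $0<\xi_0<1$ and $\Lambda>0$ such that for large $z$
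\[
U'\le\xi_0,\qquad q''/q'\le\xi_0,\qquad Sq\ge-\Lambda^2/2,
\]
where $Sq=(q''/q')'-\frac12(q''/q')^2$. If $x^*<\infty$ then $U'\ra0$.
\end{lem}
\begin{proof}
Put $U(z)=\int U_0(z+h)\varphi(h)\,dh$. Here $\varphi$ is a smooth probability density of compact support, translated so that the right side of (\ref{dH}) has mean zero. Then $U-U_0=o(B)$, which gives $w_0(q(z))\sim e^{-z}$. Also $U^{(k)}/B\ra(-1/p)^{k-1}$ for $k=1,2,3$. If $x^*<\infty$ then $U$ is bounded, so $U'\ra0$. If $x^*=\infty$ then $U''/U'\ra0$, so (\ref{HU}) gives $\limsup U'<1$. It remains to note that $q''/q'=U''/U'+U'$ and $Sq=SU-U'^2/2$.
\end{proof}

We label characteristics by setting $Q(t,z)=F(t,q(z))$. Let $\zeta(t)$ be the label which reaches $0$ at time $t$, and write $r=z-\zeta(t)$. By Lemma \ref{die}, $\zeta(t)\ra\infty$. Since a characteristic vanishes with slope $-1$, the derivative
\be\label{Qz}
Q_z=q'(z)\exp\Big[\int_0^t\al aQ^{\al-1}dt'\Big]
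\ee
has a finite positive limit at $r=0$, and $\zeta'$ is the reciprocal of that limit. We have $P(X_t>Q)=e^{-r}(1+o(1))$ uniformly in $r\ge0$. Hence as $t\ra\infty$,
\be\label{avg}
m\sim e^{\zeta},\qquad m\sim\int_0^\infty Q\,e^{-r}dr,\qquad L^\al\sim\int_0^\infty Q^\al e^{-r}dr .
\ee

\begin{lem}\label{apriori}
For large $t$ one has $L\asymp m\asymp e^\zeta\asymp t$, $\ \zeta'\asymp1/t$, and
\be\label{shape}
Q\le Cte^{\xi_0r},\qquad -\Lambda-2/r\le Q_{zz}/Q_z\le\xi_0 .
\ee
On each bounded range of $r$ one has $Q_z\asymp t$, with constants depending on the range.
\end{lem}
\begin{proof}
The right side of (\ref{char}) has negative second and positive third derivative in $x$. So $Q_{zz}/Q_z$ decreases with $t$ and the Schwarzian $SQ$ increases. Thus $Q_{zz}/Q_z\le\xi_0$, and the positive function $Q_z^{-1/2}$ has second derivative at most $\Lambda^2Q_z^{-1/2}/4$. Sturm comparison with $\sinh(\Lambda r/2)$ gives $Q_{zz}/Q_z\ge-\Lambda\coth(\Lambda r/2)\ge-\Lambda-2/r$.

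Write $Q[r]$ for $Q(t,\zeta(t)+r)$. The upper bound shows that $Q[r]/(e^{\xi_0r}-1)$ decreases. Hence $Q[r]\le CQ[1]e^{\xi_0r}$, and (\ref{avg}) gives $Q[1]\asymp m\asymp L$. It also shows that $Q_z[0]\ge cQ[r]/r$ for $r\le1$, and that $Q_z[r]\le CQ[r]$ for $r\ge1$. In particular $\zeta'\le C/m$.

Next we bound $\chi(t)=Q_z[1]/Q[1]$ from below. The lower bound on $Q_{zz}/Q_z$ gives $Q[r]\ge Q[1](1-C\chi/r)$ for $r\le1$. Suppose $\chi$ is small and $t$ is large. Then $(1-\al)(Q[1]/L)^\al\le1-\al/2$ by (\ref{avg}). Also $Q[r]\ge Q[1]/2$ at $r=2C\chi$, so $\zeta'\le C\chi/m$. Therefore, evaluating at $r=1$,
\[
\frac{d}{dt}\log\chi=\frac{1-(1-\al)(Q/L)^\al}{Q}+\zeta'\Big(\frac{Q_{zz}}{Q_z}-\chi\Big)\ge\frac{c-C\chi}{m}>0 .
\]
It follows that $\chi\ge c$ for large $t$. Hence $Q_z\ge cm$ on bounded ranges of $r$.

Now follow the label $z=\zeta(t_0)+2$ for as long as $\zeta(t)\le\zeta(t_0)+1$. During this time $Q_z\asymp m(t_0)$, while $\pa_t\log Q_z\ge c/m(t_0)$. So $\zeta$ advances by $1$ within time $Cm(t_0)$. Together with $\zeta'\le C/m$ and $m\sim e^\zeta$, this gives $m\asymp t$.

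Finally, once a characteristic is below a small multiple of $t$ it decreases with speed at least $1/2$. So a characteristic with $r\le1$ which vanishes at time $T$ has $T\le Ct$ and $Q\ge c(T-t)$. By (\ref{Qz}), $Q_z$ grows by a bounded factor between $r=1$ and $r=0$. Thus $Q_z\le Ct$ for $r\le1$, and $\zeta'\asymp1/t$.
\end{proof}

Given $t_n\ra\infty$, consider the rescalings
\[
t_n^\al a(t_nt),\qquad t_n^{-1}Q(t_nt,z+\log t_n),\qquad \zeta(t_nt)-\log t_n .
\]
By Lemma \ref{apriori} and (\ref{avg}), a subsequence converges locally uniformly for $t>0$, $r\ge0$. The derivatives $Q_z$ converge as well: for $r>0$ by (\ref{shape}), and up to $r=0$ by (\ref{Qz}) and the bound $Q\ge c(T-t)$. We call the limit a \emph{limit solution} and use the same letters for it. The set $\LL$ of limit solutions is compact and invariant under rescaling.

A limit solution satisfies (\ref{char}), the relations (\ref{avg}) as equalities, and for all $t>0$ the bounds of Lemma \ref{apriori} on $L,\zeta,Q,Q_z$. Since $a\le Ct^{-\al}$ is integrable at $0$, its characteristics extend to $t=0$, and
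\be\label{growth}
x(t)^{1-\al}\le x(0)^{1-\al}+Ct^{1-\al},\qquad x(t)\le C_0(x(0)+t) .
\ee
By (\ref{shape}) all the characteristics $Q(\cdot,z)$ start from $0$. We denote by $\hat Q(\cdot,\ell)$ the characteristic with $\hat Q(0,\ell)=e^\ell$. It lies above every $Q(\cdot,z)$ and so never vanishes. The rescaled coefficients converge in $L^1_{\rm loc}[0,\infty)$, so the rescaled flow maps from time $0$ converge in $C^1_{\rm loc}$ to those of the limit.

\section{The Equations Relative to a Characteristic}
Let $\Ga(t)>0$ be a characteristic, called the reference. Define a time variable $s$ and a function $\rho$ by
\[
ds=a\Ga^{\al-1}dt,\qquad \rho=(L/\Ga)^\al-(1-\al) .
\]
A dot denotes $d/ds$. When $\Ga\asymp t$ we have $ds/d\log t\asymp1$ and $|\rho|\le C$. From (\ref{char}), $\dot\Ga=(\al-\rho)\Ga$, and for any characteristic $x$ the variable $u=1-x/\Ga$ satisfies
\be\label{u}
\dot u=u\,[\rho+G(u)],\qquad G(u)=\frac{1-\al u-(1-u)^\al}{u} .
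\ee
For $|u|\le1$ we have $G(u)=\sum_{n\ge1}b_nu^n$ with all $b_n>0$. A similar expansion is used in \cite{np1}.

First consider characteristics $Q$ below $\Ga$. Put $Y=-\log u$, $y=1/u$ and $g(Y)=G(e^{-Y})$. Then
\be\label{Y}
\dot Y=-\rho-g(Y),\quad \frac{d}{ds}\log Y_z=-g'(Y),\quad \frac{d}{ds}\log y_z=-\rho+\sum_{n\ge2}(n-1)b_nu^n .
\ee
Define
\[
\rho_\beta=\al(1-\beta),\qquad g_\beta=\rho_\beta+g,\qquad R=-g_\beta'/g_\beta,\qquad J=\log\frac{\al\beta\,Y_z}{g_\beta(Y)},
\]
and let $K$ be a primitive of $\rho-\rho_\beta$. Being a sum of exponentials, $g_\beta$ is log-convex, so $R$ is decreasing.

Equation (\ref{Phi}) says that $Y=-\log(1-\Phi_\beta)$ solves $\al\beta Y'=g_\beta(Y)$. Integrating (\ref{Phi}) against $e^{-r}$ gives $\int_0^\infty\Phi_\beta^\al e^{-r}dr=1-\al\beta$. Hence for a limit solution
\be\label{feedback}
\frac Q\Ga=\Phi_\beta\Big(\int_0^re^Jdr'\Big)\quad\text{if }Q<\Ga,\qquad
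\dot K=\int_0^\infty\big[(Q/\Ga)^\al-\Phi_\beta(r)^\al\big]e^{-r}dr .
\ee
Our goal is to show that $J\equiv0$ for a suitable reference.

\begin{lem}\label{exit}
Let $s_0<s_1$, and along a characteristic below $\Ga$ put $\eta(s)=Y(s)+K(s)-K(s_1)$. Then $\dot\eta=-g_\beta(Y)$, and
\be\label{exitid}
J(s_1)=\log\frac{\al\beta\,Y_z(s_0)}{g_\beta(\eta(s_0))}+\int_{s_0}^{s_1}[R(Y)-R(\eta)]\,g_\beta(Y)\,ds .
\ee
\end{lem}
\begin{proof}
The equation for $\eta$ follows from (\ref{Y}), and it shows that $\eta\ge Y(s_1)\ge0$. The integral of $R(Y)g_\beta(Y)$ is the increment of $\log Y_z$. The integral of $R(\eta)g_\beta(Y)$ is the increment of $\log g_\beta(\eta)$.
\end{proof}

In the rest of this section $\beta=1$, so $\dot K=\rho$. Then $R$ decreases to $1$, and
\be\label{Rbd}
R\le CY^{\al-1},\quad |R'|\le CY^{\al-2}\quad(Y\le1),\qquad |R'|\le Ce^{-Y}\quad(Y\ge1).
\ee
With $\la=\al b_1^{-1}y_ze^K$, the first term on the right of (\ref{exitid}) equals
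\be\label{first}
\log\la(s_0)-K(s_1)+O(e^{-\eta(s_0)}) .
\ee

Now consider characteristics $\hat Q$ above $\Ga$. Put $v=\hat Q/\Ga-1$, $W=\log v$, and
\[
\hat g(W)=-G(-e^W),\qquad \hat R=\hat g'/\hat g,\qquad \hat\la=\al b_1^{-1}v_\ell\,v^{-2}e^K .
\]
The function $\hat g$ increases from $0$ to $\al$, and $\hat g=b_1e^W+O(e^{2W})$ as $W\ra-\infty$.

\begin{lem}\label{entry}
One has $0<-\hat R'(W)\le C\min\{e^W,e^{-(1-\al)W}\}$. For any constant $k$, the function $\eta=W-K+k$ satisfies $\dot\eta=-\hat g(W)$, and
\begin{multline}\label{entryid}
\log\hat\la(s_1)=k+\log W_\ell(s_0)+\log\frac{\al\,\hat g(\eta(s_1))}{b_1e^{\eta(s_1)}\,\hat g(\eta(s_0))}\\
+\int_{s_0}^{s_1}[\hat R(\eta)-\hat R(W)]\,\hat g(W)\,ds .
\end{multline}
\end{lem}
\begin{proof}
With $f(v)=1-(1+v)^{\al-1}$ we have $v\hat g=\al\int_0^vf$. Hence
\[
\frac1{1+\hat R}=\int_0^1\frac{f(\theta v)}{f(v)}\,d\theta,\qquad
\frac{vf'}{f}=(1-\al)\Big[\frac{(1+v)^{2-\al}-1}{v}-1\Big]^{-1} .
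\]
The last expression is strictly decreasing, so $f(\theta v)/f(v)$ has positive derivative in $v$. Therefore $\hat R'<0$. The upper bound follows from the expansions of $\hat g$ at $v=0$ and $v=\infty$. By (\ref{u}), $\dot W=\rho-\hat g(W)$ and $\frac d{ds}\log W_\ell=-\hat g'(W)$. Now (\ref{entryid}) follows in the same way as (\ref{exitid}).
\end{proof}

\section{Global Asymptotic Stability in the Subcritical Case}
Assume (\ref{W}), and take the reference $\Ga=F(\cdot,x^*)$. Then $\Ga\asymp t$ for large $t$. In this section we include the rescalings of $\Ga$ in the definition of a limit solution.

\begin{proposition}\label{sub}
Every limit solution has $Q/\Ga=\Phi_\beta(r)$.
\end{proposition}
\begin{proof}
We begin with the original solution. Lemma \ref{label} gives $Y_z=q'/(x^*-q)\ra1/p$ at $t=0$, and $Y_z$ increases with time by (\ref{Y}). So $Y\ge r/2p$ at large times. Going backward along a characteristic, $r$ grows linearly in $s$. Any fixed initial time interval contributes $o(1)$ to $\int g'(Y)\,ds$ as $z\ra\infty$. Integrating (\ref{Y}), we find for every limit solution that
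\be\label{subtail}
1\le pY_z\le1+Ce^{-r/2p},\qquad r\ge1 .
\ee
We may therefore define $K$ by
\be\label{Kdef}
(1+p)K=\lim_{r\ra\infty}(r-pY)+\log\int_0^\infty\frac Q\Ga\,e^{-r}dr=\lim_{z\ra\infty}(z-pY)-\log\Ga .
\ee
The second expression and (\ref{Y}) show that $\dot K=\rho-\rho_\beta$. The first shows that $K$ depends only on the profile $r\mapsto Q/\Ga$. By (\ref{subtail}), its value at $t=1$ is a continuous function on $\LL$. Let $K_\beta$ be its value for the profile $\Phi_\beta$.

Since $\LL$ is compact and invariant, $K$ attains its maximum over all limit solutions and all times. Let this happen at time $s_1$, and let $s_0\ra-\infty$ in (\ref{exitid}). The first term tends to $\log(\al\beta/p\rho_\beta)=0$. We have $\eta\le Y$, so $J(s_1)\le0$. By (\ref{feedback}), $Q/\Ga\le\Phi_\beta$ at time $s_1$. As $\dot K(s_1)=0$, equality holds. Thus $\max K=K_\beta$, and in the same way $\min K=K_\beta$. Hence $K$ is constant, and (\ref{exitid}) gives $J\equiv0$.
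\end{proof}

\section{A Lower Bound on Cross Ratios}
In this section and the next we assume (\ref{G}), so $\beta=1$. Let $x_1,x_2$ be distinct characteristics, each belonging to a one parameter family, and let $\pa x_1,\pa x_2$ be their derivatives with respect to the parameters. Put
\[
D[x_1,x_2]=\frac{\pa x_1\,\pa x_2}{(x_1-x_2)^2} .
\]
This is unchanged if the same M\"obius map is applied to both families. It increases with time: if $V(x)=ax^\al-1$, then $V'$ is convex and
\[
\pa_t\log D=V'(x_1)+V'(x_2)-2\,\frac{V(x_2)-V(x_1)}{x_2-x_1}\ge0 .
\]
For a limit solution we write $D(t;z_1,z_2)$ when both characteristics are taken from $Q$, and $\hat D(t;\ell_1,\ell_2)$ when both are taken from $\hat Q$.

\begin{lem}\label{parent}
For each $Q\in\LL$ there is $\xi\in[0,\xi_0]$ such that
\be\label{crude}
D(t;z_1,z_2)\ge\frac{\xi^2}{4\sinh^2(\xi(z_2-z_1)/2)},
\ee
the right side being $(z_2-z_1)^{-2}$ if $\xi=0$. If $\xi>0$, there is also $Q^\flat\in\LL$ such that
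\be\label{par}
D(t;z_1,z_2)\ge\xi^2\hat D^\flat(t';\xi z_1,\xi z_2)\qquad\text{for all }t'>0 .
\ee
\end{lem}
\begin{proof}
Let $Q$ arise from the sequence $t_n$. Passing to a subsequence, $U'(\log t_n)\ra\xi$. By Lemma \ref{label}, $q'(z+\log t_n)/q'(\log t_n)\ra e^{\xi z}$ locally uniformly. Comparing $D$ with its value at time $0$ gives (\ref{crude}).

If $\xi>0$, put $t_n'=q(\log t_n)$. Then $t_n'\ra\infty$ and $t_n'/t_n\ra0$, and $q(z+\log t_n)/t_n'\ra e^{\xi z}$ in $C^1_{\rm loc}$. Let $Q^\flat$ be a limit solution along a subsequence of $t_n'$. Comparing $D$ at time $t_nt$ with its value at the earlier time $t_n't'$ gives (\ref{par}).
\end{proof}

The next lemma transfers a lower bound on $D$ from the clusters which vanish near time $e^\ell$ to those which enter near that time.

\begin{lem}\label{transfer}
Consider a limit solution, and let $\ell\in\R$, $d>0$ and $A$ be large. Let $\Ga$ be a member of one of the families $Q,\hat Q$, with
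\[
Q(t,\ell+2A)<\Ga(t)\le2C_0t\qquad\text{for }|\log t-\ell|\le A .
\]
Suppose that $D[Q(\cdot,z),\Ga]\ge d$ at $t=e^{\ell-A}$ whenever $\zeta(t)\le z\le\ell+2A$. Then
$D[\hat Q(\cdot,\ell),\Ga]\ge d\,(1-CA^{-\al/2})$ at $t=e^{\ell+A}$.
\end{lem}
\begin{proof}
We use $\Ga$ as reference on the window $|\log t-\ell|\le A$, where $\Ga\asymp t$. Since $\frac d{ds}\log(\pa\Ga/\Ga)=\rho$, we may take $e^K=b_1\pa\Ga/(\al d\,\Ga)$. Then $\la=D[Q,\Ga]/d$ and $\hat\la=D[\hat Q,\Ga]/d$. Thus $\la\ge1$ throughout the window for $z\le\ell+2A$. At $r=1$ we have $y_z\le C$ by Lemma \ref{apriori}. So $K\ge-C_1$ on the window.

We claim that
\be\label{Klow}
K\ge-CA^{-\al/2}\qquad\text{for }\ell-A/2\le\log t\le\ell+A .
\ee
Let $s^*$ be a time in this range with $K(s^*)<0$. The part of the window preceding $s^*$ has $s$-length at least $c_1A$. Put $\ve=2C_1/c_1A$, and let $s_1$ minimize $K(s)+\ve(s^*-s)$ over that part. Then
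\[
s^*-s_1\le c_1A/2,\qquad K(s_1)\le K(s^*),\qquad \dot K(s_1)\le\ve .
\]
Put $s_0=s_1-\sqrt A$ and $\ve_1=\ve\sqrt A$. On $[s_0,s_1]$ we have $K\ge K(s_1)-\ve_1$, so $Y\le\eta+\ve_1$ in Lemma \ref{exit}. Hence $\frac d{ds}e^\eta\le-b_1e^{-\ve_1}$, which gives $e^{\eta(s_0)}\ge c\sqrt A$. By (\ref{Rbd}), the integral in (\ref{exitid}) is at least
\[
-\int_0^\infty[R(\eta)-R(\eta+\ve_1)]\,d\eta=-\int_0^{\ve_1}[R(\eta)-1]\,d\eta\ge-C\ve_1^\al .
\]
So (\ref{first}) gives $J(s_1)\ge j:=-K(s_1)-CA^{-\al/2}$ for $r\le A/2$. If $j>0$, then (\ref{feedback}) gives $\ve\ge c\min\{j,1\}-e^{-A/2}$. Therefore $j\le C/A$, and (\ref{Klow}) follows.

Now apply (\ref{entryid}) on the interval (\ref{Klow}), with $k$ equal to the lower bound there. Then $\eta\le W$, so the integral is non-negative. By (\ref{growth}) and $\hat Q_\ell\ge e^\ell$,
\[
W_\ell(s_0)\ge\hat Q_\ell/\hat Q\ge1-Ce^{-(1-\al)A/2} .
\]
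At $t=e^\ell$ we have $\eta\le W\le C$, and afterwards $\frac d{ds}e^{-\eta}\ge e^{-\eta}\hat g(\eta)\ge c$. So $e^{\eta(s_1)}\le C/A$. Since $\hat g<\al$, we conclude that $\log\hat\la(s_1)\ge-CA^{-\al/2}$.
\end{proof}

\begin{proposition}\label{cross}
There is $\nu\in(0,1]$ such that $D(t;z_1,z_2)\ge\nu/(z_2-z_1)^2$ for every limit solution and all $z_2>z_1\ge\zeta(t)$.
\end{proposition}
\begin{proof}
Let $\Omega(M)$ be the supremum of $-\log[(z_2-z_1)^2D]$ over all limit solutions, all times, and all pairs with $z_2-z_1\le M$. By (\ref{crude}) this expression is at most $\xi(z_2-z_1)$, so $\Omega(M)$ is finite.

Let $\ell_2-\ell_1=M\ge M_0$, where $M_0$ is large. Put $A=\sqrt M$, $\tilde M=M+4A$ and $d=e^{-\Omega(\tilde M)}/\tilde M^2$. We apply Lemma \ref{transfer} twice. First take $\ell=\ell_1$ and $\Ga=Q(\cdot,z_2)$, where $\zeta(e^{\ell_2-A})\le z_2\le\ell_2+2A$. The hypothesis holds by the definition of $\Omega$. Since $D$ increases, we get
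\[
D[\hat Q(\cdot,\ell_1),Q(\cdot,z_2)]\ge d\,(1-CA^{-\al/2})\qquad\text{at }t=e^{\ell_2-A}.
\]
This is the hypothesis of the lemma for $\ell=\ell_2$ and $\Ga=\hat Q(\cdot,\ell_1)$. With $\ga=\al/4$ we conclude that
\be\label{rec}
-\log\big[M^2\hat D(t;\ell_1,\ell_2)\big]\le\Omega(\tilde M)+C_2\tilde M^{-\ga}\qquad\text{for large }t .
\ee

Fix $\xi_1\in(\xi_0,1)$, and take $M_0$ so large that $\xi_0\tilde M\le\xi_1M$ for $M\ge M_0$. Take $C_3>C_2$ with $(C_3-C_2)\xi_1^{-\ga}\ge C_3$. We claim that
\[
\Omega(h)\le M_0+C_3(M_0^{-\ga}-h^{-\ga}),\qquad h\ge M_0 .
\]
Consider a pair with $z_2-z_1\le h$, and put $M=\xi(z_2-z_1)$. If $M\le M_0$, the required bound for this pair follows from (\ref{crude}). Otherwise $M_0\le\tilde M\le\xi_1h$. Then the bound follows from (\ref{par}), (\ref{rec}) and the claim for $\tilde M$. The claim thus holds by induction on the intervals $h\le M_0\xi_1^{-n}$, and $\Omega$ is bounded.
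\end{proof}

\section{Global Asymptotic Stability in the Critical Case}
For a limit solution we now take the reference $\Ga=\lim_{\ell\ra-\infty}\hat Q(\cdot,\ell)$. Then $Q<\Ga<\hat Q$ and $\Ga\asymp t$. We regard $K$, $u$, $Y$ and so on as functions of $\tau=\log t$. Recall that $ds/d\tau\asymp1$, $d\zeta/d\tau\asymp1$ and $\zeta=\tau+O(1)$, and that $K$ is Lipschitz. All constants are uniform over $\LL$.

We shall use the integrated form of Proposition \ref{cross}. Let $f$ be increasing, and suppose that $f'(z)f'(z')/(f(z)-f(z'))^2\ge\nu/(z-z')^2$. For $z_0<z_1<z_2<z_3$, integration over $[z_0,z_1]\times[z_2,z_3]$ gives, with $f_i=f(z_i)$,
\be\label{four}
\frac{f_3-f_1}{f_2-f_1}\ge\frac{(f_2-f_0)(f_3-f_1)}{(f_3-f_0)(f_2-f_1)}\ge\Big[\frac{(z_2-z_0)(z_3-z_1)}{(z_3-z_0)(z_2-z_1)}\Big]^\nu .
\ee

\begin{lem}\label{deep}
There is $\nu_1\in(0,\nu]$ such that along each characteristic $Q(\cdot,z)$,
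\be\label{ubd}
u\le C(1+r)^{-\nu_1},\qquad\int_{\tau-h}^\tau u\,d\tau'\le C\log(2+h) .
\ee
The limit $\del(z)=\lim_{\tau\ra-\infty}\log\la(\tau,z)$ exists locally uniformly, and $\del(z)=K(z)+O(1)$. For $h\ge1$,
\be\label{Kbd}
ch^\nu\le\Big|\int_\tau^{\tau\pm h}e^{K(\tau')-K(\tau)}d\tau'\Big|\le Ch,\qquad |K(\tau\pm h)-K(\tau)|\le C+\log h .
\ee
\end{lem}
\begin{proof}
By Lemma \ref{apriori} we have $u\le1-c$ for $r\ge1$, and $y\asymp y_z\asymp1$ for $1\le r\le2$. The variable $Z=y^j$ satisfies $\dot Z=-j\rho Z-j\sum b_nZ^{1-n/j}$. The second derivative of the right side is $Z^{-1}\sum nb_n(1-n/j)u^n$. This is non-negative on $u\le1-c$ if we fix $j$ large. So on the range $r\ge1$, the function $y(\tau,\cdot)^j$ is a convex increasing function of $y(\tau_0,\cdot)$ for any $\tau_0<\tau$.

Apply (\ref{four}) to $f=y(\tau_0,\cdot)$, with $z_1,z_2,z_3$ corresponding to the values $1,2,r$ of $z-\zeta$ at time $\tau$. Let $\tau_0$ and $z_0$ tend to $-\infty$. By the convexity we obtain $y^j\ge c(r-1)^\nu$ for $r>2$. This is the first bound in (\ref{ubd}), with $\nu_1=\nu/j$.

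Proposition \ref{cross}, with one of the two points at $r=1$, gives $Y_z\ge c/r^2$ for $r\ge1$. Also $\frac d{ds}\log Y_z\ge b_1u$. This proves the second bound in (\ref{ubd}) for the characteristic with $r=1$ at time $\tau$. Larger $r$ follows by monotonicity of $u$, and smaller $r$ by changing $\tau$ by a bounded amount.

By (\ref{Y}), $0\le\frac d{ds}\log\la\le Cu^2$ for $r\ge1$. Summing (\ref{ubd}) over dyadic intervals, we see that $\int_{-\infty}u^2ds$ converges uniformly. So $\del(z)$ exists, and is within $O(1)$ of the value of $\log\la$ at $r=1$. That value is $K(z)+O(1)$.

Let $\theta$ be a primitive of $e^\del$. By M\"obius invariance,
\be\label{Dlim}
\lim_{t\ra0}D(t;z_1,z_2)=\frac{\theta'(z_1)\theta'(z_2)}{(\theta(z_1)-\theta(z_2))^2} .
\ee
So (\ref{four}) and its mirror image apply to $\theta$ on the whole line. They give
\[
|\theta(z\pm h)-\theta(z)|\ge h^\nu|\theta(z\pm1)-\theta(z)| .
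\]
This is the lower bound in (\ref{Kbd}), and it shows that $\theta$ is onto $\R$. Now integrate the lower bound $\nu/(z_2-z_1)^2$ for (\ref{Dlim}) over $\pm(z_2-z_1)>h$. We get $|\theta(z\pm h)-\theta(z)|\le h\theta'(z)/\nu$, which is the upper bound. The last inequality in (\ref{Kbd}) follows since $K$ is Lipschitz.
\end{proof}

Let $\om(h)=\min\{|h|,|h|^{\nu_1/2}\}$. It is subadditive, and $|K(\tau)-K(\tau')|\le C\om(\tau-\tau')$. For $\ve>0$ and $f:\R\ra\R$ put
\[
[f]_\ve=\sup_{\tau_1,\tau_2}\big\{f(\tau_1)-f(\tau_2)-\ve\om(\tau_1-\tau_2)\big\}\ge0 .
\]
By Lemma \ref{deep}, $[K]_\ve$ and $[\del]_\ve$ are bounded over $\LL$ for each $\ve$.

\begin{lem}\label{maxp}
One has $[K]_\ve\le[\del]_\ve+C\ve$. If $\del$ is constant, then $J\equiv0$.
\end{lem}
\begin{proof}
We first write the delay equation for $K$ in linear form. Let $s_0\ra-\infty$ in (\ref{exitid}), (\ref{first}), and use a divided difference of $R$. This gives
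\be\label{lin1}
J(\tau,z)=\del(z)-K(\tau)+\int_0^\infty\kappa(h)\,[K(\tau-h)-K(\tau)]\,dh,
\ee
where
\[
\kappa(h)=g(Y)\,\frac{R(Y)-R(\eta)}{\eta-Y}\,\frac{ds}{d\tau}\ge0
\]
is evaluated at time $\tau-h$. To justify the limit we estimate $\kappa$. For $h\le1$, both $Y$ and $\eta$ are at least $ch$, so $\kappa\le Ch^{\al-2}$ by (\ref{Rbd}). For $h\ge1$ we have $e^{-Y}\le Ch^{-\nu_1}$ by (\ref{ubd}). Also $\frac d{ds}e^\eta\le-b_1e^{K-K(\tau)}$, so $e^\eta\ge ch^\nu$ by (\ref{Kbd}). Thus $\kappa\le Cuh^{-\nu_1}$, and (\ref{ubd}) yields
\be\label{kap}
\int_0^\infty\kappa(h)\,\om(h)\,dh\le C .
\ee
In particular $|J|\le C+\log(1+r)$.

Let $\Xi(r)$ be the divided difference of $\Phi_1^\al$ between the points $r$ and $\int_0^re^J$. Then $0<\Xi\le C(1+r^{\al-1})$, and $\Xi\ge c$ for $r\le1$. From (\ref{feedback}) we obtain
\be\label{lin2}
\frac{dK}{d\tau}=\int_0^\infty\mu(r)J\,dr,\qquad \mu(r)=\frac{ds}{d\tau}\,\frac{e^J-1}{J}\int_r^\infty\Xi(r')e^{-r'}dr' .
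\ee
Here $0<\mu\le Ce^{-r/2}$ and $\int\mu\ge c$.

Given $\tau_1$, let $\bar\tau$ maximize $K(\tau)-\ve\om(\tau-\tau_1)$; it exists by (\ref{Kbd}). Then $K(\tau)-K(\bar\tau)\le\ve\om(\tau-\bar\tau)$ for all $\tau$, and so $|K'(\bar\tau)|\le\ve$. By (\ref{lin1})--(\ref{lin2}),
\[
K(\bar\tau)\le\int\del\,d\bar\mu+C\ve,
\]
where $\bar\mu$ is $\mu$ normalized to a probability measure on labels. It satisfies $\int\om(z-\bar\tau)\,d\bar\mu\le C$. Since $K(\tau_1)\le K(\bar\tau)-\ve\om(\bar\tau-\tau_1)$, there is $z_1$ with
\[
K(\tau_1)\le\del(z_1)-\ve\om(z_1-\tau_1)+C\ve .
\]
In the same way, for any $\tau_2$ there is $z_2$ with $K(\tau_2)\ge\del(z_2)+\ve\om(z_2-\tau_2)-C\ve$. Subtracting gives the first assertion.

If $\del$ is constant, then letting $\ve\ra0$ shows that $K$ is constant. By (\ref{lin1}) so is $J$, and by (\ref{lin2}) it is zero.
\end{proof}

\begin{lem}\label{aver}
The limit $\hat\del(\ell)=\lim_{\tau\ra\infty}\log\hat\la(\tau,\ell)$ exists locally uniformly, and $\hat\del(\ell)=K(\ell)+O(1)$. Moreover $\hat\del(\ell)=\int K\,d\pi_\ell$, where $\pi_\ell$ is a probability measure with $\int\om(\tau-\ell)\,d\pi_\ell\le C$. Its density is at least $c(h)>0$ on $|\tau-\ell|\le h$, for every $h$.
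\end{lem}
\begin{proof}
We use Lemma \ref{entry} with a constant $k=K(\ell)+O(1)$. Since $|\dot W|\le C$, both $W$ and $\eta$ are bounded on bounded ranges of $\tau-\ell$. For $\tau\le\ell$ we have $\hat Q\ge e^\ell-t$, and hence $W,\eta\ge c(\ell-\tau)-C$ by (\ref{Kbd}). Also $W_\ell\ra1$ as $\tau\ra-\infty$. For $\tau\ge\ell$ we have $v\le C$, so $\frac d{ds}e^{-\eta}\asymp e^{K-k}$. With $h=\tau-\ell\ge1$, (\ref{Kbd}) now gives
\[
e^\eta+e^W\le Ch^{-\nu},\qquad\int_{\ell\le\tau'\le\tau}\hat g(W)\,ds=\eta(\ell)-\eta(\tau)\le C+\log h .
\]
These bounds and Lemma \ref{entry} show that the weight
\[
\pi(\tau)=\hat g(W)\,\frac{\hat R(\eta)-\hat R(W)}{W-\eta}\,\frac{ds}{d\tau}
\]
satisfies $\int\pi\,[1+\om(\tau-\ell)]\,d\tau\le C$, with uniformly small tails. They also show that $\pi\ge c(h)$ on $|\tau-\ell|\le h$. Letting $s_0\ra-\infty$ and $s_1\ra\infty$ in (\ref{entryid}), we get
\[
\hat\del(\ell)=k+\int\pi\,(K-k)\,d\tau .
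\]
The choice $k=K(\ell)$ shows that $\hat\del(\ell)=K(\ell)+O(1)$. We may therefore choose $k=\hat\del(\ell)$, and let $\pi_\ell$ be the corresponding weight, normalized.
\end{proof}

\begin{proposition}\label{crit}
Every limit solution has $Q/\Ga=\Phi_1(r)$.
\end{proposition}
\begin{proof}
By Lemma \ref{maxp} it is enough to show that $\del$ is constant. Let $\xi$ and $Q^\flat$ be as in Lemma \ref{parent}. We first show that
\be\label{link}
\del(z)=\hat\del^\flat(\xi z)+{\rm const}\quad\text{if }\xi>0,\qquad\del={\rm const}\quad\text{if }\xi=0 .
\ee
Let $\hat\theta$ be a primitive of $\exp\hat\del^\flat(\xi z)$ if $\xi>0$, and let $\hat\theta(z)=z$ if $\xi=0$. By Lemma \ref{aver} and (\ref{Kbd}), $\hat\theta$ is onto $\R$. So $f=\theta\circ\hat\theta^{-1}$ is defined on all of $\R$. Let $t\ra0$ and $t'\ra\infty$ in Lemma \ref{parent}, and use (\ref{Dlim}) and its analogue for $\hat D$. We obtain
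\[
f'(x_1)f'(x_2)(x_2-x_1)^2\ge(f(x_2)-f(x_1))^2 .
\]
For $\phi=f'^{-1/2}$ this reads $\int_{x_1}^{x_2}\phi^{-2}\le(x_2-x_1)/(\phi(x_1)\phi(x_2))$. The right side is the value the integral takes when $\phi$ is replaced by its chord. So $\phi$ cannot lie strictly below a chord throughout an interval, and is therefore concave. A positive concave function on $\R$ is constant. This proves (\ref{link}).

Let $\Theta_\ve=\sup_\LL[\del]_\ve<\infty$. Take $z_1,z_2$ and put $h=|z_1-z_2|$. If $\xi=0$ then $\del(z_1)=\del(z_2)$. If $\xi>0$, then by (\ref{link}) and Lemma \ref{aver}, $\del(z_1)-\del(z_2)$ is the difference of the averages of $K^\flat$ with respect to $\pi_{\xi z_1}$ and $\pi_{\xi z_2}$. In either case Lemma \ref{maxp} gives
\[
\del(z_1)-\del(z_2)\le\Theta_\ve+C\ve+\ve\om(\xi_0h) .
\]
Since $\xi_0<1$, there is $h_*$ independent of $\ve$ such that
\[
\del(z_1)-\del(z_2)-\ve\om(h)\le\Theta_\ve-\ve\qquad\text{for }h\ge h_* .
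\]
For $h\le h_*$ the two measures have a common part of mass $c_*\in(0,1)$, which cancels in the difference. In that case
\[
\del(z_1)-\del(z_2)\le(1-c_*)\Theta_\ve+C\ve .
\]
Taking the supremum, $\Theta_\ve\le\max\{\Theta_\ve-\ve,\,(1-c_*)\Theta_\ve+C\ve\}$. So $\Theta_\ve\le C\ve/c_*$. Letting $\ve\ra0$ we conclude that $\del$ is constant.
\end{proof}

\section{Asymptotic Stability for the LSW Model}
\begin{proof}[Proof of Theorem \ref{main}]
\emph{Sufficiency.} By Propositions \ref{sub} and \ref{crit}, every sequence $t_n\ra\infty$ has a subsequence along which $Q(t_n,\zeta(t_n)+r)/t_n$ converges to a positive multiple of $\Phi_\beta(r)$. With (\ref{shape}) and (\ref{avg}) this gives (\ref{conv}).

\emph{The coarsening rate.} From now on assume only (\ref{H}) and (\ref{conv}). By Lemma \ref{die} there is no atom at $x^*$, since its relative weight would tend to $1$. So $N(t)\ra0$. As $\al<1$, uniform integrability gives $(L/m)^\al\ra\langle\X_\beta^\al\rangle$.

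Fix a small $\ve>0$. A cluster of volume $\ve m(t)$ at a large time $t$ vanishes at a time $t'=t+\ve m(t)(1+O(\ve^\al))$, because $m$ is increasing and $L\ge cm$. Also
\[
\frac{m(t')}{m(t)}=\frac1{P(X_t>\ve m(t))}\ra\frac1{P(\X_\beta>\ve)}=1+\ga_\beta\ve(1+O(\ve^\al)) .
\]
So $m(t')-m(t)=\ga_\beta(t'-t)(1+O(\ve^\al))$ for large $t$. Iterating, and then letting $\ve\ra0$, we get $m(t)\sim\ga_\beta t$.

Put $\Ga_*=\al\beta/(1-\al\beta)=\ga_\beta\|\X_\beta\|_\infty$. Then $L^\al\sim(1-\al\beta)(\Ga_*t)^\al$. If volume is measured in units of $\Ga_*t$, and $\tau=\log t$, then (\ref{char}) becomes
\be\label{auto}
\frac{dx}{d\tau}=V_\beta(x)+\epsilon(\tau)x^\al,\qquad V_\beta(x)=1-x-\frac{1-x^\al}{\al\beta},
\ee
with $\epsilon(\tau)\ra0$. The function $V_\beta$ is strictly concave, with $V_\beta(1)=0$ and $V_\beta'(1)=1/\beta-1$.

We now relabel. Let $q(z)=e^{U(z)}$ be the initial volume which vanishes at time $e^z$, and let $Q(t,z)=F(t,q(z))$. Then $w_0(q(z))=N(e^z)\sim e^{-z}/\ga_\beta$, and (\ref{conv}) gives
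\be\label{prof}
Q(t,\log t+r)/(\Ga_*t)\ra\Phi_\beta(r)\qquad\text{for every }r\ge0 .
\ee
It remains to verify (\ref{dH}) for $U$.

\emph{Necessity for $\beta<1$.} Here $V_\beta>0$ just to the right of $1$. So for each $\ve>0$, a cluster with $x>1+\ve$ at a sufficiently large time never vanishes. By Lemma \ref{die} and (\ref{prof}), $x^*<\infty$ and $\Ga=F(\cdot,x^*)\sim\Ga_*t$. With this reference, $\rho\ra\rho_\beta>0$, so $\dot Y\le-\rho_\beta/2$ at large times.

Fix $h,A>0$ and let $\Delta=Y(\cdot,z+h)-Y(\cdot,z)$. By (\ref{Y}), $0\le\frac d{ds}\log\Delta\le-g'(Y(\cdot,z))$. At $t=e^{z-A}$ we therefore have, as $z\ra\infty$,
\[
0\le\log\frac{\Delta(t)}{\Delta(0)}\le\frac2{\rho_\beta}\,g(Y(t,z))+o(1).
\]
Let $z\ra\infty$ and then $A\ra\infty$. By (\ref{prof}) the right side tends to $0$ and $\Delta(t)$ tends to $h/p$. So $x^*-q(z+h)\sim e^{-h/p}(x^*-q(z))$, which gives (\ref{dH}).

\emph{Necessity for $\beta=1$.} By the distortion of a map on an interval we mean the oscillation of the logarithm of its derivative. A map of distortion $\ve$ changes cross ratios by a factor between $e^{-2\ve}$ and $e^{2\ve}$. Fix $M\ge2$ and consider the labels $z+h$ with $|h|\le M$. Put
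\[
t_1=e^A\max\{q(z+M),1\},\qquad t_2=e^{z-M-A} .
\]
Since $xw_0(x)\ra0$, we have $t_1<t_2$ for large $z$. We let $z\ra\infty$ and then $A\ra\infty$, and examine three stages.

(i) The map $\ell\mapsto F(t_1,e^\ell)$ on $[U(z-M),U(z+M)]$ has distortion tending to $0$. If $x^*<\infty$ this is clear, because $t_1$ is bounded and the interval shrinks to a point. If $x^*=\infty$, the interval has length at most $CM$ by (\ref{HU}). After rescaling by $q(z+M)$, the map converges in $C^1$ to $\ell\mapsto\Ga_*e^A\hat x(A-\ell)$ on a subset of $[-CM,0]$. Here $\hat x$ solves $\hat x'=V_1(\hat x)$ and decreases from $\infty$ to $1$. So $\hat x''/\hat x'=V_1'(\hat x)\ra0$, as required.

(ii) By (\ref{prof}), $Q(t_2,z+h)/(\Ga_*t_2)\ra\Phi_1(M+A+h)$. The distortion of $\Phi_1$ on $[A,A+2M]$ tends to $0$, since $\Phi_1''/\Phi_1'=-V_1'(\Phi_1)$.

(iii) Let $\ve>0$. For large $A$ and $z$, all our characteristics have $|x-1|\le\ve$ on $[t_1,t_2]$. The lower bound comes from (\ref{prof}). The upper bound comes from (\ref{auto}), because $V_1<0$ on $(1,\infty)$ and $F(t,x_0)\le C(1+x_0+t)$. Take the reference $\Ga=Q(\cdot,z+M)$, so that $u\le2\ve$. Let $\Delta$ be the difference between the values of $Y$ at $h=M-1$ and $h=-M$. Let $u_1>u_2$ be the values of $u$ at $h=-M$ and $h=M-1$. By (\ref{Y}), $\dot\Delta\ge b_1(u_1-u_2)$. Hence on the range $-M\le h\le M-1$, the map $y(t_1)\mapsto y(t_2)$ has distortion at most
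\[
\int\sum_{n\ge2}(n-1)b_n(u_1^n-u_2^n)\,ds\le C\ve\int(u_1-u_2)\,ds\le C\ve\Delta(t_2) .
\]
By (ii), $\Delta(t_2)\le\log4M$. Also $y$ is a M\"obius function of $Q$.

Since $M$ is arbitrary, (i)--(iii) show that every cross ratio of $h\mapsto U(z+h)$ converges as $z\ra\infty$ to that of the identity. Let $h_1<h_2<h_3$ and $U_i=U(z+h_i)$. Use the first inequality of (\ref{four}) and its mirror image, with the fourth point far away. This gives
\[
\liminf\frac{U_3-U_1}{U_2-U_1}\ge\frac{h_3-h_1}{h_2-h_1},\qquad\liminf\frac{U_3-U_1}{U_3-U_2}\ge\frac{h_3-h_1}{h_3-h_2} .
\]
The reciprocals of the two ratios add up to $1$, so both ratios converge to the stated values. This is (\ref{dH}) with $p=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beta}]
Let $q_0=e^{U_0}$ and $E(x)=w_0(x)^{-1}\int_x^\infty w_0$. Then $E'=\beta_{X_0}-1$ and $q_0'=E(q_0)/\beta_{X_0}(q_0)$. So $\frac d{dz}\log E(q_0)\ra\xi=1-1/\beta_0<1$, and
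\[
q_0'(z+h)/q_0'(z)\ra e^{\xi h}\qquad\text{locally uniformly.}
\]
If $\beta_0<1$, then $q_0$ is bounded and $U_0'(z+h)/U_0'(z)\ra e^{-h/p}$ with $p=\beta_0/(1-\beta_0)$. If $\beta_0\ge1$, then $U_0'\ra\xi$ and $U_0'(z+h)/U_0'(z)\ra1$. In both cases (\ref{H}) and (\ref{dH}) hold, and Theorem \ref{main} gives (\ref{conv}).

The function $U$ of Lemma \ref{label} now satisfies $U'\sim U_0'$, and hence $\frac d{dz}\log w_0(q(z))\ra-1$. Therefore $m'\sim m\zeta'=m/Q_z(t,\zeta(t))$. The rescaled derivatives $Q_z$ converge up to $r=0$. So by Propositions \ref{sub} and \ref{crit}, $m'$ tends to $\int_0^\infty\Phi_\beta e^{-r}dr/\Phi_\beta'(0)=\ga_\beta$.
\end{proof}

\section{Proof of Theorem \ref{example}}
We prescribe the mean field first and then find the initial data. Let
\[
\epsilon(\tau)=0\ \text{ on }[4^k,\,2\cdot4^k],\qquad\epsilon(\tau)=-2^{-k}\ \text{ on }[2\cdot4^k+1,\,4^{k+1}-1],
\]
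with $\epsilon$ linear in between. For $t\ge t_0$ define $a(t)=L(t)^{-\al}$ so that (\ref{auto}) holds with $\beta=1$, and let $a$ be constant on $[0,t_0]$. If $t_0$ is large, then $a$ is positive, Lipschitz and non-increasing, and $L\asymp1+t$.

Let $T(x_0)$ be the time at which the characteristic starting from $x_0$ vanishes. When $\epsilon=-2^{-k}$, the right side of (\ref{auto}) is at most $-c2^{-k}$ on bounded sets. So $T$ is finite. For $x\le2$ that right side is at most $C[(x-1)^2+\tau^{-1/2}]$ in absolute value. Hence $\log T(e^\ell)\ge\ell+c\ell^{1/4}$ for large $\ell$, and
\be\label{int}
\int_1^\infty\frac{dx_0}{T(x_0)}<\infty .
\ee

\begin{lem}\label{realize}
There is a solution of (\ref{lsw}) with this function $L$.
\end{lem}
\begin{proof}
Fix a large time $T_n$. We construct measures $\mu_t$, $0\le t\le T_n$, transported by (\ref{char}). They consist of a unit atom on the characteristic through $(T_n,L(T_n))$, and of weight $f(T)\,dT$ on the characteristics vanishing at times $T<T_n$. Define $f$ by
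\[
f(t)=\int\Big[-a'x^\al+\al(ax^\al-1)\big(L^{-1}-ax^{\al-1}\big)\Big]\,\mu_t(dx) .
\]
The integrand is non-negative, since both factors of its second term have the sign of $x-L$. This is a backward Volterra equation whose kernel has the integrable singularity $(T-t)^{\al-1}$. So it has a solution $f\ge0$.

The function $I(t)=\int(ax^\al-1)\,d\mu_t$ satisfies $I'=\al I/L$ and $I(T_n)=0$. Hence $I\equiv0$, and $\int x\,d\mu_t$ is constant. After normalization we have a solution of (\ref{lsw}) on $[0,T_n]$, and its number of clusters is at most $1/L(t)$.

The characteristic carrying the atom vanishes before time $CT_n$. So the initial tail functions are bounded by $C/(1+T(x_0))$, uniformly in $n$. Let $T_n\ra\infty$ and take a limit by Helly's theorem. By (\ref{int}), the bound $F(t,x_0)\le C(1+x_0+t)$ and dominated convergence, the limit has mass $1$ at all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
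Take the solution of Lemma \ref{realize}. The function $n(\tau)=e^\tau N(e^\tau)$ is bounded, because $N\le1/L$. Label characteristics by the logarithm of their vanishing time. Then (\ref{prof}) holds with $\beta=1$, because $\epsilon\ra0$. By (\ref{int}), $\int_{Ct}^\infty w(x,t)\,dx\ra0$ for a large constant $C$. Conservation of mass then shows that any pointwise limit $n_\infty$ of translates of $n$ satisfies
\[
\Ga_*\int_0^\infty n_\infty(\tau+r)\,e^{-r}\Phi_1'(r)\,dr=1,\qquad\tau\in\R .
\]
The kernel is positive and strictly decreasing on $(0,\infty)$, so its Fourier transform has no real zero. By Wiener's Tauberian theorem and the monotonicity of $N$, we have $n_\infty\equiv1/\ga_1$. So $tN(t)\ra1/\ga_1$, and with (\ref{prof}) this gives (\ref{conv}).

Now consider the initial volumes $e^\ell$ with $4^k+C\le\ell\le\frac32\,4^k$. They have $x>1$ at $\tau=4^k$, and $x\le C$ at $\tau=\ell$. Since $V_1$ has a double zero at $1$, they have $1<x\le1+C4^{-k}$ at $\tau=2\cdot4^k$. One unit of time later they are still within $C4^{-k}$ of each other. From then until they vanish, they follow an autonomous equation with speed at least $c2^{-k}$. So the logarithms of their vanishing times lie in an interval $[z_k,z_k+C2^{-k}]$, with $z_k\le3\cdot4^k$.

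Let $U(z)=\log T^{-1}(e^z)$. Then $w_0(e^{U(z)})\sim e^{-z}/\ga_1$ and $U(z)\le z$. We have shown that
\[
U(z_k+C2^{-k})-U(z_k)\ge\tfrac12\,4^k-C,\qquad U(z_k+1)-U(z_k)\le3\cdot4^k .
\]
This contradicts (\ref{dH}) with $p=\infty$, so (\ref{G}) fails.
\end{proof}

\end{document}
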